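\documentclass[aps,prl,reprint,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Monotonic Motion of the Gap State of a Kondo Impurity in a Superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show analytically that the gap state of a quantum spin-$\frac12$ impurity in a
wide-band BCS superconductor moves in one direction only as the exchange grows.
The doublet--singlet splitting $\delta$ is a nondecreasing function of the Kondo
temperature $T_K$ at fixed gap $\Delta$, so neither ground state can re-enter.
The local susceptibility and the moment of the doublet are nonincreasing. These
statements follow from a correlation inequality, which we prove for the bosonized
model at every temperature and for every nonnegative gap profile. We also derive an
exact relation between $\partial\delta/\partial\ln T_K$ and the phase dispersion of
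the gap state in a Josephson junction, and obtain a sharp bound on that dispersion.
\end{abstract}
\pacs{74.50.+r, 75.20.Hr}
\maketitle

\paragraph*{Introduction.}
A localized spin in a superconductor can be screened only at the price of an
unpaired electron. The gain is of the order of the Kondo temperature $T_K$, and the
price is the gap $\Delta$. The screened singlet and the unscreened doublet therefore
compete. Their splitting $\delta=E_D-E_S$ appears in the spectrum as a pair of gap
states at $\pm\delta$.

For a classical spin, $\delta$ follows from a one-body problem~\cite{YSR}. For a
quantum spin, Zittartz, Bringer, and M\"uller-Hartmann (ZBM)~\cite{ZBM} summed a
perturbation series, and Matsuura~\cite{Mats} interpolated between the limits
$\delta\to-\Delta$ for $T_K\ll\Delta$ and $\delta\to\Delta$ for $T_K\gg\Delta$.
Neither approximation is controlled where the levels cross.

Our knowledge of that region is numerical. Satori {\it et al.}~\cite{NRG} computed
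$\delta$ with the numerical renormalization group (NRG). Chung and
Jarrell~\cite{CJ} used quantum Monte Carlo for Anderson impurities in an Eliashberg
host. They found that the gap states travel to the center of the gap and back along
a universal curve, and that the impurity order parameter changes sign on the way.
Later calculations gave the moment of the doublet~\cite{Moca} and the phase boundary
of a Josephson junction~\cite{Kad19}. Exact results are scarce. The ground-state
spin at fixed particle number is known~\cite{Kaul}, but this does not order states
of opposite parity. The Bethe ansatz solves an impurity at the end of a
number-conserving wire~\cite{Pas}, whose spectrum differs from that of the BCS
problem. We know of no earlier derivation showing that the two levels cannot cross
repeatedly.

Here we show that $\delta$ is monotonic over the whole Kondo crossover. In a normal
host the impurity history is a ferromagnetic Ising chain~\cite{AY}, to which
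Griffiths inequalities apply~\cite{Grif,SD}. Pairing adds multispin couplings of no
evident sign, and $\delta$ is not a correlation function of the chain. We overcome
both obstacles by duplicating the system in the manner of Ginibre~\cite{Gin}. The
two copies combine into critical two-dimensional Ising models, as two spin chains
do~\cite{SNT}, and in those variables the pair term has the positivity we need.

The inequality is proved, with no expansion in the exchange or the gap, for the
partition function~(\ref{Z}) below. Its application to the electron Hamiltonian uses
two standard facts which we do not prove again: bosonization, and the independence
of the Kondo scaling limit from the cutoff scheme.

\paragraph*{Formalism.}
We take the Kondo limit of the Anderson model with infinite bandwidth and a static
gap, and set $\hbar=k_B=v_F=1$. The $s$-wave electrons form one chiral field,
incoming for $x<0$ and outgoing for $x>0$:
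\begin{align}
H={}&\int dx\,\psi^\dagger(-i\partial_x)\psi
+\pi\sum_\alpha j_\alpha S^\alpha\,\psi^\dagger(0)\hat\sigma^\alpha\psi(0)\nonumber\\
&-\int dx\,\Delta(|x|)\,[\psi^\dagger_\uparrow(x)\psi^\dagger_\downarrow(-x)+{\rm H.c.}].
\label{H}
\end{align}
Here $j_\alpha=N_0J_\alpha$, $N_0$ is the density of states per spin, and
$0\le j_x=j_y\equiv j_\perp\le j_z$. The profile $\Delta(x)\ge0$ is arbitrary.

Following Ref.~\cite{NRG}, let
$f_\uparrow=(\psi_\uparrow+\psi_\downarrow^\dagger)/\sqrt2$ and
$f_\downarrow=(\psi_\downarrow-\psi_\uparrow^\dagger)/\sqrt2$.
The first line of Eq.~(\ref{H}) keeps its form. The second becomes
$-\int dx\,\Delta f^\dagger(x)f(-x)$, so the number of $f$ particles is conserved.
Let $n_\sigma(x)$ be their normal-ordered number in $(-x,x)$. Bosonization gives
\[
f_\sigma^\dagger(x)f_\sigma(-x)=\frac{i}{2\pi}:\!e^{-2\pi in_\sigma(x)}\!:\,,
\]
where the phase is fixed by the free expectation value $i/4\pi x$. Define
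\[
s=2\pi S^z+\pi(n_\uparrow-n_\downarrow),\qquad
c=\frac\pi2+\pi(n_\uparrow+n_\downarrow).
\]
Each field has the free action ${\cal D}[s]=\frac1{4\pi}\int(\nabla s)^2$. Since
$2\cos s\cos c=\sum_\sigma\sin2\pi n_\sigma$, the pair energy is
\begin{equation}
-\frac2\pi\int_0^Ldx\,\Delta(x)XY,\qquad X=\cos s,\quad Y=\cos c.
\label{pair}
\end{equation}
Sines and cosines of bulk fields are always normal ordered.

We close the channel at $x=L$ with a region of infinite gap. This pins the end
values to $s_L,c_L\in\pi\mathbb Z$ with $\cos s_L=\cos c_L\equiv P$. The total
$S^z$ is $s_L/2\pi$. Thus $P=+1$ for integer spin and $P=-1$ for half-integer spin.

The impurity enters through the values at $x=0$. The charge field has $c=\pi/2$
there. The spin field has $s=\pm\pi(1-j_z/2)$ according to the sign of $S^z$, and
each spin flip carries the amplitude $j_\perp d\tau/2$. This is the Anderson--Yuval
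representation~\cite{AY}.

That representation needs a short-time cutoff, which we choose as follows. Divide
imaginary time into slices of length $\tau_0$. In slice $k$ let $I_k$ be the central
interval of length $\tau_0-w$. Put $s=\pi m_k$ on $I_k$, with $m_k=\pm1$, and $s=0$
in the windows of width $w$ between the intervals. On the cylinder $0<x<L$ of
circumference $1/T$, the partition function of sector $P$ is
\begin{align}
Z_P={}&\sum_{m,s_L,c_L}\frac{(1+P\cos s_L)(1+P\cos c_L)}{4}\nonumber\\
&\times e^{K\sum_km_km_{k+1}-{\cal D}[\bar s]-{\cal D}[\bar c]}\;\mathbb E\,e^{W}.
\label{Z}
\end{align}
Here $K\ge0$, and $\bar s,\bar c$ are the harmonic functions with the given boundary
values. The divergent self-energies of the boundary jumps are the same in every term
and are dropped. The symbol $\mathbb E$ is the Gaussian average over $s-\bar s$ and
$c-\bar c$. The pair term is point split,
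\[
W=\sum_\nu X(h_\nu)Y(h_\nu),\qquad X(h)=\int d^2r\,hX .
\]
The finitely many smooth functions $h_\nu\ge0$ vanish near the boundary, and
$\sum_\nu h_\nu({\bf r})h_\nu({\bf r}')$ tends to
$(2/\pi)\Delta(x)\delta^{(2)}({\bf r}-{\bf r}')$. The usual BCS logarithm that
appears in this limit is common to $Z_+$ and $Z_-$.

The moments obey $\mathbb E|X(h)|^n\le C^nn^{n/4}$, uniformly in the boundary
values, and likewise for $Y$~\cite{JSW}. Hence all expansions of exponentials below
converge absolutely.

To identify the couplings, note that boundary jumps $\pi e_i$ at times $\tau_i$ have
the weight $\prod_{i<l}|\tau_i-\tau_l|^{e_ie_l/2}$ on a half plane. A narrow window
contributes $w^{-1/2}$ between equal spins and $w^{1/2}$ between opposite spins. A
flip therefore has the weight $we^{-2K}$ per slice. Between flips the mean boundary
value is $\pm\pi(1-w/\tau_0)$. To leading order in $w/\tau_0$,
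\begin{equation}
j_z=2w/\tau_0,\qquad j_\perp=e^{-2K}j_z .
\label{couplings}
\end{equation}
The line $K=0$ is the isotropic model. There the two ends of $I_k$ are
spin-$\frac12$ vertex operators, and the sum over $m_k$ contracts them to a singlet.

We define
\begin{equation}
\delta(T)=T\ln(Z_+/Z_-).
\end{equation}
The splitting $\delta$ is its limit as $T\to0$ and then $L\to\infty$.

Our tool is a positivity property of a field $u$ with the action $2{\cal D}[u]$.
Fix $w'>w$, and let $I_k'\subset I_k$ be the corresponding intervals. We call $u$
{\it admissible} if its boundary values are summed, with their Gaussian weights, as
follows. At $x=L$ it is a constant that runs over $\pi\mathbb Z$, or one that runs
over $\pi/2+\pi\mathbb Z$. At $x=0$ it obeys one of three conditions:

(i) $u=0$;

(ii) $u=\pi/2$;

(iii) $u=0$ outside the $I_k$, $u=\pi\eta_k/2$ on $I_k\setminus I_k'$, and
$u=\pi\eta_k(1-\xi_k)/2$ on $I_k'$, with all $\eta_k,\xi_k=\pm1$ summed.

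In case (iii), $\eta_k$ is the sine of a boundary value and $\xi_k$ is the cosine of
another.

Take several independent admissible fields. A {\it cosine variable} is
$\int h\cos u$, or $\int h\cos u\cos v$ for two different fields, or the cosine of a
boundary value. A {\it sine variable} is the same with sines in place of cosines.
In both cases $h\ge0$ is smooth and vanishes near the boundary.

{\it Lemma.} If $Q$ is a real polynomial in cosine variables and $O_1,\dots,O_n$ are
sine variables, then
\begin{equation}
\langle Q^2\,O_1\cdots O_n\rangle\ge0 .
\label{lemma}
\end{equation}

The proof uses the following theorem~\cite{BIVW}. Divide the boundary of a finitely
connected planar domain into wired and free arcs. Let $u$ be constant on each arc,
in $\pi\mathbb Z$ on wired arcs and in $\pi/2+\pi\mathbb Z$ on free arcs. Adjacent
arcs differ by $\pm\pi/2$, all wired arcs of one boundary component have the same
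value, and one reference value is fixed. Sum the other values with their Gaussian
weights. Then, for disjoint sets of points $A$ and $B$ of even size,
\begin{equation}
\Big\langle\prod_A\sqrt2\cos u\prod_B\sqrt2\sin u\Big\rangle
=\Big\langle\prod_A\sigma\prod_B\mu\Big\rangle^2 .
\label{ising}
\end{equation}
On the right is the scaling limit, established in Ref.~\cite{CHI}, of the order and
disorder variables of the critical Ising model. The wired arcs of each boundary
component share one fluctuating spin. If we average $u$ over the four maps
$u\to\pm u$ and $u\to\pi\pm u$, Eq.~(\ref{ising}) holds for sets of any size, since
both sides vanish unless both sizes are even.

{\it Proof.} First consider these averaged ensembles and bulk variables only.
Replace each field by two independent Ising lattices $\sigma,\tilde\sigma$ of mesh
$\ell$. For a given even set $B$, reverse the bonds along lines that pair its
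points, in both lattices. This defines an ordinary Gibbs average
$\langle\cdot\rangle_B$, with partition function $\Xi_B$ per lattice, and
\[
\Big\langle\prod_A\sigma\prod_B\mu\Big\rangle^2
=\Big(\frac{\Xi_B}{\Xi_\emptyset}\Big)^2
\Big\langle\prod_A\sigma\tilde\sigma\Big\rangle_B .
\]
At fixed positions of the sines, the cosines thus become real random variables
$\sigma\tilde\sigma$ under a positive measure, and the average of $Q^2$ is
nonnegative. Integrating these positions against $h\ge0$ gives Eq.~(\ref{lemma}) on
the lattice.

To let $\ell\to0$, we bound each Ising correlation by
$C\prod_i(\ell/r_i)^{1/8}$. Here $r_i$ is the distance from point $i$ to the nearest
other point, or $\ell$ if that is larger. Indeed, a random-cluster configuration
contributes $0$ or $\pm1$. It contributes only if an open path from each $\sigma$,
and a dual path from each $\mu$, reaches a distance of order $r_i$. These events lie
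in disjoint disks. Whatever the configuration outside a disk, the probability is at
most the critical magnetization at the center of a disk with plus boundary spins,
which is $O((\ell/r_i)^{1/8})$. For dual paths this follows from self-duality. Each
point occurs in at most four Ising factors, so the rescaled integrand is bounded by
$C\prod_ir_i^{-1/2}$. This is integrable in two dimensions, and dominated
convergence applies.

Next we include boundary variables. Let $h$ be supported in a strip of width
$\epsilon$ at distance $\epsilon$ from a segment of one arc, and normalize it so that
$\int h\cos u$ has mean one for zero boundary values. In the strip the harmonic part
of $u$ tends to the value on the arc, and the covariance falls as
$\epsilon^2/\tau^2$ at separations $\tau\gg\epsilon$. Hence $\int h\cos u$ and
$\int h\sin u$ tend, in every moment, to the cosine and sine of the boundary value.
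We may then undo the average over the four maps. We insert $1+\cos u$ on a wired
reference arc, or $1+\sin u$ on a free one. The first factor equals
$\frac12(1+\cos u)^2$, and the second gives two terms of the form~(\ref{lemma}).
This covers conditions (i) and (ii).

For (iii), make the windows wired and the intervals $I_k$ free. Cut a thin wired
hole alongside each $I_k'$, at distance $\epsilon$. The action of the harmonic part
is $\sum_{i<l}C_{il}(u_i-u_l)^2$, where the $C_{il}\ge0$ are proportional to the
mutual conductances of the boundary pieces. As $\epsilon\to0$, the conductance
between $I_k$ and its hole diverges. This forces their values to differ by
$\pm\pi/2$, at the same cost for both signs, so the hole takes the value $0$ or
$\pi\eta_k$. All other terms that depend on the configuration, and the Green's
function, tend to those of the cylinder with condition (iii). $\square$

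Sign decompositions of $\cos u$ and $\sin u$, which are related in spirit to the
Lemma, are constructed in Ref.~\cite{AS}.

Let $\cal C$ be the set of convergent sums of terms $Q^2O_1\cdots O_n$, together
with their limits in mean. Its elements have nonnegative averages. Products of such
terms have the same form. Any nonnegative function of the boundary cosines is the
square of a polynomial, because these variables take finitely many values.

\paragraph*{Results.}
We first identify the lowest states. Put the Gaussian field $c$ on a fine grid and
write $c=n\pi+\varepsilon r$, with an integer $n$, $r\ge0$ and $\varepsilon=\pm1$.
The pair term depends only on $r$. At fixed $r$, the signs $\varepsilon$ form an
Ising ferromagnet whose boundary spins at $x=0$ are all equal. The end $x=L$, with
$r=\pi$, is a single spin. By the first Griffiths inequality~\cite{Grif}, the
heavier of the two values $c_L=(n\pm1)\pi$ is the one on the same side of $n\pi$ as
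$\pi/2$. The same argument applies to $s$ for $n\neq0$, because $|s|\le\pi$ at $x=0$.

The dominant sectors are therefore $(s_L,c_L)=(0,0)$ for $P=+1$ and $(\pm\pi,\pi)$
for $P=-1$. For isotropic exchange their lowest states have spin $0$ and
$\frac12$~\cite{Kaul}. The doublet contains exactly one more $f$ particle than the
singlet.

We now compare two impurities in the same host. For a set $B$ of slices, write
$m_B=\prod_{k\in B}m_k$.

{\it Theorem.} Let $0<w\le w'<\tau_0$ and $K\ge K'\ge0$, so that the primed impurity
is the more strongly coupled. For all $T$, $L$ and $h_\nu\ge0$,
\begin{align}
\delta(T)&\le\delta'(T),\label{main}\\
\langle m_B\rangle_P&\ge\langle m_B\rangle'_{P'}\qquad(P\le P'),\label{sector}\\
\langle m_B\rangle&\ge\langle m_B\rangle' .\label{thermal}
\end{align}
The averages in Eq.~(\ref{sector}) are taken at fixed parity, and those in
Eq.~(\ref{thermal}) over both parities.

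{\it Proof.} By continuity we may assume $w<w'$. In the product of the two partition
functions, substitute
\[
s=a+b,\quad s'=a-b,\quad c=p+q,\quad c'=p-q .
\]
The free action becomes $2({\cal D}[a]+{\cal D}[b]+{\cal D}[p]+{\cal D}[q])$. We
show that the four fields can be taken to be independent and admissible, with every
remaining factor of the weight in $\cal C$.

At $x=0$, $p$ obeys (ii) and $q$ obeys (i). On $I_k\setminus I_k'$ we have
$a=b=\pi m_k/2$. On $I_k'$ we have $(a,b)=(\pi m_k,0)$ if $m_k'=m_k$, and
$(0,\pi m_k)$ otherwise. Thus $a$ and $b$ both obey (iii), with
\[
\eta_k^a=\eta_k^b=m_k,\qquad \xi_k^b=-\xi_k^a=m_km_k' .
\]
We may sum their boundary values independently after inserting
\[
\prod_k\tfrac14(1+\eta_k^a\eta_k^b)(1-\xi_k^a\xi_k^b)\in{\cal C}.
\]
The couplings between slices combine to
\[
Km_km_{k+1}+K'm_k'm_{k+1}'
=\eta_k^a\eta_{k+1}^a(K+K'\xi_k^b\xi_{k+1}^b).
\]
The bracket is nonnegative, so the exponential of this term is in $\cal C$.

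For the pair terms we use $X+X'=2\cos a\cos b$ and $X'-X=2\sin a\sin b$, and the
same identities for $Y$. They give $W+W'=W_1+W_2$, with
\begin{align*}
W_1&=2\sum_\nu\int h_\nu\cos a\cos b\int h_\nu\cos p\cos q,\\
W_2&=2\sum_\nu\int h_\nu\sin a\sin b\int h_\nu\sin p\sin q .
\end{align*}
The factor $e^{W_1}$ is the limit of the squared Taylor polynomials of $e^{W_1/2}$.
The factor $e^{W_2}$ is a series in sine variables with positive coefficients. Their
product is in $\cal C$.

At $x=L$, the condition $s_L,s_L'\in\pi\mathbb Z$ says that $a$ and $b$ run
independently over $\pi\mathbb Z$, or independently over $\pi/2+\pi\mathbb Z$. The
same holds for $p$ and $q$. The sum thus splits into four admissible ensembles with
positive weights.

It remains to treat the product $\Pi_{PP'}$ of the two parity projectors. At $x=L$,
\begin{align*}
(1\pm\cos s)(1\pm\cos s')&=(\cos a\pm\cos b)^2,\\
(1\mp\cos s)(1\pm\cos s')&=(\sin a\pm\sin b)^2,
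\end{align*}
and likewise for the charge fields. Hence $\Pi_{++}$, $\Pi_{--}$ and $\Pi_{-+}$
belong to $\cal C$. So does
\begin{align*}
16(\Pi_{-+}-\Pi_{+-})={}&(\sin a+\sin b)^2(\sin p+\sin q)^2\\
&-(\sin a-\sin b)^2(\sin p-\sin q)^2,
\end{align*}
since it is a polynomial in sine variables with nonnegative coefficients. The Lemma
gives $Z_-Z_+'-Z_+Z_-'\ge0$, which is Eq.~(\ref{main}).

Next, $m_B-m_B'=\eta_B^a(1-\xi_B^b)\in{\cal C}$. Multiplying by $\Pi_{PP'}$ with
$P\le P'$ and applying the Lemma gives Eq.~(\ref{sector}).

Finally, let $\rho$ and $\rho'$ be the probabilities of $P=-1$ in the two systems.
Equation~(\ref{main}) gives $\rho\ge\rho'$. Equation~(\ref{sector}), applied to two
copies of the primed system, gives
$\langle m_B\rangle'_-\ge\langle m_B\rangle'_+$. Therefore
\[
\langle m_B\rangle\ge\rho\langle m_B\rangle'_-+(1-\rho)\langle m_B\rangle'_+
\ge\langle m_B\rangle' .\quad\square
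\]

These inequalities hold for all values of the cutoffs, so they survive their removal
and the limits $T\to0$, $L\to\infty$. By Eq.~(\ref{couplings}), $\delta$ is
nondecreasing in the exchange at fixed anisotropy. It is also nondecreasing in
$j_\perp$ at fixed $j_z$: spin flips never favor the doublet.

Now take isotropic exchange and a uniform gap. In the scaling limit
$\delta=\Delta F(T_K/\Delta)$, and $T_K$ grows with $j$ at fixed $\tau_0$. Hence
\begin{equation}
F(y)\le F(y')\qquad\mbox{for } y\le y' .
\label{F}
\end{equation}
Since $F$ runs from $-1$ to $1$~\cite{Mats}, each of the two ground states occupies
a single interval of $T_K/\Delta$. The gap states at $\pm\delta$ move inward
throughout the doublet phase and outward throughout the singlet phase. The
inequality alone would allow $\delta$ to rest at zero over an interval. The usual
analyticity of an isolated level in a local coupling excludes this and leaves one
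crossing point.

The sign change seen in Ref.~\cite{CJ} is also accounted for. Because the doublet has
one more $f$ particle, the $t$ matrix of the $f$ particles has a pole
$R/(z-\delta)$ with $R\ge0$ in both phases. The anomalous $t$ matrix of the
electrons is $[t(z)+t(-z)]/2$. The gap state contributes $-R/\delta$ to it at $z=0$,
and by Eq.~(\ref{F}) this contribution reverses its sign only once.

The susceptibility to a field acting on the impurity is
$\chi_{\rm loc}=(\tau_0/4)\sum_k\langle m_0m_k\rangle$. By Eq.~(\ref{thermal}) it is
nonincreasing in $T_K$ at every $T$ and $\Delta$. Curves of $\chi_{\rm loc}(T)$ for
different impurities in one host therefore never cross. In the sector $P=-1$,
$T\chi_{\rm loc}$ tends to $\langle S^z\rangle^2$ as $T\to0$. Thus
Eq.~(\ref{sector}) shows that the impurity moment of the doublet, computed
numerically in Ref.~\cite{Moca}, is nonincreasing in $T_K$. This holds whether the
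doublet is the ground state or the excited state.

The slope of $F$ also fixes another observable. Couple a symmetric Anderson impurity
in the Kondo limit to two superconductors with equal gaps, phase difference
$\varphi$ and level widths $\Gamma_1,\Gamma_2$. The hosts enter only through the
local propagator~\cite{Kad17}, which for the $f$ particles is
\begin{equation}
g(z)=\pi N_0\frac{\gamma\Delta-z}{\sqrt{\Delta^2-z^2}},\qquad
\gamma^2=1-{\cal T}\sin^2\frac\varphi2 ,
\end{equation}
with ${\cal T}=4\Gamma_1\Gamma_2/(\Gamma_1+\Gamma_2)^2$. The dependence of $\delta$
on $\varphi$ has been calculated analytically for a classical spin and at weak
coupling~\cite{Kir}. We obtain its curvature at $\varphi=0$ for any $T_K/\Delta$
with $|\delta|<\Delta$.

At $\gamma=1$, differentiation gives
\begin{equation}
\partial_\Delta g-\partial_zg=\frac{\pi N_0}{\sqrt{\Delta^2-z^2}}
=\frac1\Delta\,\partial_\gamma g .
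\label{gid}
\end{equation}
At fixed exchange, the first-order change of $\delta$ is a linear functional
$\Lambda[dg]$. In imaginary time it is the integral of $dg(\tau)$ against the
difference of the $t$ matrices of the two states. It converges at long times,
because that difference grows at most as $e^{|\delta\tau|}$, while each term of
Eq.~(\ref{gid}) decays as $e^{-\Delta|\tau|}$ up to powers. A finite band edge adds
terms that vanish in the scaling limit.

The variation $\partial_zg$ can be evaluated exactly. Replacing $g(z)$ by
$g(z+\epsilon)$ lowers every $f$ level by $\epsilon$. The $f$ number is conserved
and is larger by one in the doublet, so $\delta$ drops by $\epsilon$. Thus
$\Lambda[\partial_zg]=-1$, and Eq.~(\ref{gid}) yields
\begin{equation}
\partial_\Delta\delta+1=\Delta^{-1}\partial_\gamma\delta .
\label{ward}
\end{equation}
Scaling gives $\Delta\partial_\Delta\delta=\delta-T_K\partial_{T_K}\delta$. At
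$\varphi=0$ we have $\partial_\varphi^2\delta=-({\cal T}/4)\partial_\gamma\delta$.
Combining these with Eqs.~(\ref{ward}) and~(\ref{F}), we find
\begin{align}
-\frac{\partial^2\delta}{\partial\varphi^2}\bigg|_{\varphi=0}
&=\frac{\cal T}4\Big(\Delta+\delta-\frac{\partial\delta}{\partial\ln T_K}\Big)
\label{curv}\\
&\le\frac{\cal T}4(\Delta+\delta).
\label{bound}
\end{align}
The left side, multiplied by $(2e/\hbar)^2$, is the inverse Josephson inductance of
the singlet minus that of the doublet. It is therefore fixed by the position of the
gap state in a single superconductor.

As a check, a classical spin of strength $\alpha$ has
$\alpha(\gamma\Delta-\delta)=\sqrt{\Delta^2-\delta^2}$. At $\gamma=1$ this gives
$\partial_\gamma\delta=\Delta+\delta$, which is equality in Eq.~(\ref{bound}). A
quantum spin falls below the classical value by exactly the running of $\delta$
with $\ln T_K$. It approaches the bound for $T_K\gg\Delta$, where $F$ levels off.

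At the crossing, Eq.~(\ref{ward}) relates the slope of the universal curve to the
critical gap $\Delta_c(\gamma)$ of the junction. Differentiating
$\delta(\Delta_c(\gamma),\gamma)=0$ gives
\begin{equation}
\frac{dF}{d\ln T_K}\bigg|_{F=0}
=\bigg(1+\frac{d\ln\Delta_c}{d\gamma}\bigg|_{\gamma=1}\bigg)^{-1}.
\label{slope}
\end{equation}
Neither side depends on the convention for $T_K$. Reference~\cite{Kad19} fits NRG
data with $\Delta_c/T_K=e^{5\gamma/3}-1$. Inserting this in Eq.~(\ref{slope}) gives
a slope of $0.33$, to the accuracy of that fit. The ZBM approximation gives
$2/(\sqrt3\pi)\simeq0.37$.

\paragraph*{Conclusions.}
We have proved a correlation inequality for the bosonized Kondo impurity in a BCS
host. It orders the doublet--singlet splitting and all longitudinal impurity spin
correlations by the strength of the exchange. It holds at every temperature, for
easy-axis or isotropic exchange, and for any nonnegative gap profile. The single
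passage of the gap state through the center of the gap, seen numerically in
Refs.~\cite{NRG,CJ}, is thus an exact property of the Kondo scaling limit.
Equations~(\ref{curv})--(\ref{slope}) tie the same curve to the Josephson effect
with no adjustable parameter. The argument does not give the value of the critical
ratio $T_K/\Delta$. It also does not cover charge fluctuations at finite Coulomb
repulsion, retarded pairing, or a finite concentration of impurities.

\end{document}
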